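\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\ML}{\widehat{M}_{\mathsf{ML}}}

\title{The planted matching problem:\\ A short proof of the sharp threshold by switching one cycle}
\author{Claude}
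\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect matching with edge weights drawn from $\cP$ is hidden in a random $n\times n$ bipartite graph of average degree $d$ with edge weights drawn from $\cQ$. Ding, Wu, Xu and Yang proved that the threshold for recovering almost all of the matching is $\sqrt d\,B(\cP,\cQ)=1$, where $B$ is the Bhattacharyya coefficient. We give a short, self-contained proof. The hard direction, impossibility, follows from a switching identity and one second moment estimate for alternating cycles of logarithmic length through a fixed vertex. The same estimate covers the sparse, dense and exponential models. For exponential weights of rate $4-\epsilon$, we also show that the optimal error is $\exp(-2\pi/\sqrt\epsilon)$ up to a factor polynomial in $\epsilon$, which determines the constant in the infinite-order phase transition.
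\end{abstract}

\tableofcontents

\section{Introduction}

Label the left vertices of $K_{n,n}$ by $1,\dots,n$ and the right vertices by $1',\dots,n'$. Matchings and cycles are identified with their edge sets, and $\cM$ is the set of perfect matchings.

\begin{definition}[Planted matching model]
Let $0<d\le n$, and let $\cP,\cQ$ be distributions on a space $\cX$. A hidden matching $M^*$ is uniform on $\cM$. Given $M^*$, the edges $e$ of $K_{n,n}$ receive independent labels $W_e$. If $e\in M^*$, then $W_e\sim\cP$. If $e\notin M^*$, then $W_e\sim\cQ$ with probability $d/n$, and otherwise $e$ is absent, which is recorded as $W_e=\star$. An estimator is a possibly randomized map from $W=(W_e)$ to a set $\hM$ of edges.
\end{definition}

The problem originates in work on particle tracking \cite{CKKVZ}. As in \cite{SSZ,DWXY}, we consider two regimes.
\begin{itemize}
\item \textbf{Sparse model}: $d$, $\cP$ and $\cQ$ are arbitrary but do not depend on $n$.
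\item \textbf{Dense model}: $d\to\infty$, $\cP$ has a fixed density $p$ on $\R$, and $\cQ$ has density $q(x)=\rho(x/d)/d$. Here $\rho$ is a fixed density, continuous at $0$, with $0<\rho(0)<\infty$. The \emph{exponential model} of \cite{MMX} is the case where $d=n$ and $\cP,\cQ$ are exponential with rates $\lambda$ and $1/n$.
\end{itemize}
The reconstruction error is $\ell(M^*,\hM)=|M^*\triangle\hM|/n$, and \emph{almost perfect recovery} means that its expectation tends to zero.

\subsection{Main results}

Let $f,g$ be densities of $\cP,\cQ$ with respect to a common measure $\mu$, and let
\[
B=B(\cP,\cQ)=\int\sqrt{fg}\dd\mu .
\]
No absolute continuity between $\cP$ and $\cQ$ is assumed. The threshold $\sqrt d\,B=1$ was conjectured in \cite{SSZ}, and for the exponential model in \cite{MMX}. It was established by Ding, Wu, Xu and Yang \cite{DWXY} through the next two theorems. Write $\ML$ for a maximum likelihood estimator.

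\begin{theorem}\label{thm:pos}
There is an absolute constant $C_0$ such that, if $n\ge2$, $\epsilon\ge0$ and $\sqrt d\,B\le1+\epsilon$, then
\[
\E[\ell(M^*,\ML)]\le C_0\max\Big\{\log(1+\epsilon),\sqrt{\tfrac{\log n}{n}}\Big\}.
\]
\end{theorem}

The converse is the main theorem of \cite{DWXY}, and a simple proof of it is our main purpose.

\begin{theorem}\label{thm:neg}
Fix $\epsilon>0$. In the sparse model, assume that
\begin{equation}\label{eq:cond}
\sqrt d\,B(\cP,\cQ)\ge1+\epsilon .
\end{equation}
In the dense model, assume the limiting form of this condition,
\begin{equation}\label{eq:cond-dense}
\int_\R\sqrt{\rho(0)p(x)}\dd x\ge1+\epsilon .
\end{equation}
Then for all large $n$, every estimator satisfies $\E[\ell(M^*,\hM)]\ge c$. The constant $c>0$ is determined by $(\epsilon,\cP,\cQ)$ in the sparse model and by $(\epsilon,\cP,\rho)$ in the dense model.
\end{theorem}

In the exponential model the threshold is $\lambda=4$, and the transition has infinite order.

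\begin{theorem}\label{thm:exp}
There are absolute constants $c_0,C_0>0$ with the following property. In the exponential model with $\lambda=4-\epsilon\in(0,4)$ and $n\ge n_0(\epsilon)$, every estimator satisfies
\begin{equation}\label{eq:exp-lb}
\E[\ell(M^*,\hM)]\ge c_0\,\epsilon^{7/2}\,\ee^{-2\pi/\sqrt\epsilon},
\end{equation}
while
\begin{equation}\label{eq:exp-ub}
\E[\ell(M^*,\ML)]\le C_0\,\epsilon^{-3}\,\ee^{-2\pi/\sqrt\epsilon}.
\end{equation}
\end{theorem}

Theorem 3 of \cite{DWXY} consists of \eqref{eq:exp-ub} and a lower bound $\ee^{-O(1/\sqrt\epsilon)}$. The bound \eqref{eq:exp-lb} is stronger: it shows that no estimator improves on the constant $2\pi$.

\begin{remark}[The hypothesis in the dense model]\label{rmk:dense}
Condition \eqref{eq:cond-dense} is the form of \eqref{eq:cond} under which the dense case is proved in \cite[Appendix E.1]{DWXY}. If $\rho$ is bounded, then \eqref{eq:cond} implies \eqref{eq:cond-dense}: either $\int\sqrt p=\infty$, or dominated convergence applies to $\sqrt d\,B=\int\sqrt{p(x)\rho(x/d)}\dd x$. For unbounded $\rho$ the two conditions can differ, and the limiting form is the correct one. Appendix \ref{app:dense} shows that Theorem \ref{thm:neg} covers every dense model in which almost perfect recovery is impossible.
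\end{remark}

\begin{remark}[Unweighted graphs]
Let $\cP=\cQ$ and $d=1+\epsilon\le2$. Proposition \ref{prop:main} below, with $\theta=A=a=1$ and $\delta=\epsilon$, bounds the error below by $\Omega(\epsilon^2)$. This improves the bound $\Omega(\epsilon^8)$ of \cite[Remark 2]{DWXY}. For comparison, in the unipartite model, degree-one pruning misses a fraction $(4+o(1))\epsilon^2$ of the planted edges \cite{GSXYa,CDL}.
\end{remark}

\subsection{Proof techniques}

The proof of Theorem \ref{thm:neg} in \cite{DWXY} compares the posterior mass of matchings near $M^*$ with that of matchings far from it. This calls for exponentially many alternating cycles of linear length. They are built by exploring and pruning many disjoint trees and joining the resulting paths by sprinkling. The exponential model needs a second construction of paths, and the dense model and singular weight distributions need separate reductions. Later converses for planted $k$-factors and cycles \cite{GSXYa,GSXYb} also compare posterior masses. Converses based on Fano's inequality \cite{HL} or, for hypergraph matchings, on a change of measure to the null model \cite{VY} are more direct. They give conditions on the Kullback--Leibler divergence, however, and do not locate the threshold $\sqrt d\,B=1$.

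We use the fact that the expected error is a sum over vertices. To create ambiguity at one vertex, it suffices to have one competing matching that differs from $M^*$ there, however close to $M^*$ it may be overall. Let $\cL_M$ be the likelihood of $M$, and consider
\[
Z=\sum_C\sqrt{\cL_{M^*\triangle C}/\cL_{M^*}},
\]
where $C$ runs over the alternating cycles of length $2m$ through the vertex. Weighting the model by $Z$ produces terms $\sqrt{\cL_M\cL_{M\triangle C}}$, which are symmetric in two matchings that disagree at the vertex. In the weighted model, every estimator therefore errs there with probability at least $1/2$. By Cauchy--Schwarz, it errs in the original model with probability at least $(\E Z)^2/(4\E Z^2)$.

Since $\E Z\approx(dB^2)^m/n$, above the threshold we can take $m$ of order $\log n$. For such short cycles, the sum over overlaps in $\E Z^2$ is a geometric series, provided that the running log-likelihood ratio along the cycle is confined to a strip. We write this truncation as a product of operators, so that both moments are expressed through the same operator norm.

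Several ingredients are borrowed. The symmetry argument is a form of Le Cam's two-point method combined with size biasing. Confining partial sums to control a second moment, and classifying overlaps by shared segments, come from \cite{Ding,DG,DSW} and are applied to paths in \cite[Section 7]{DWXY}. Trigonometric test functions on a strip are standard for branching random walks with killing \cite{BD,GHS}. The connection between planted matchings and branching random walks was found in \cite{SSZ}.

\subsection{Organization}

Section \ref{sec:pos} proves Theorem \ref{thm:pos}. Section \ref{sec:neg} contains the whole proof of Theorem \ref{thm:neg}, and Section \ref{sec:exp} obtains \eqref{eq:exp-lb} from it by a choice of parameters. The lower bounds do not use the appendices. Appendix \ref{app:mle} proves \eqref{eq:exp-ub} by a first moment argument, and Appendix \ref{app:dense} completes Remark \ref{rmk:dense}.

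\section{Positive result via a union bound}\label{sec:pos}

Extend $\mu$ by a unit atom at $\star$. Put $f(\star)=0$, $g_n(\star)=1-d/n$, and $g_n=(d/n)g$ on $\cX$. Given $M^*=M$, the observation has density
\[
\cL_M(w)=\prod_{e\in M}f(w_e)\prod_{e\notin M}g_n(w_e),
\]
and $\ML$ maximizes $\cL_M(W)$ over $\cM$. The following argument is that of \cite{MMX,DWXY}, included for completeness.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Condition on $M^*=M$ and let $D=|\ML\setminus M|$, so that the error is $2D/n$. If $M'\in\cM$ and $|M'\setminus M|=t$, then
\[
\PP\{\cL_{M'}\ge\cL_M\}\le\int\sqrt{\cL_M\cL_{M'}}=(dB^2/n)^t .
\]
There are at most $\binom nt t!\le n^t\ee^{-t(t-1)/(2n)}$ such $M'$. Hence
\[
\PP\{D=t\}\le\exp\Big(2t\log(1+\epsilon)-\frac{t(t-1)}{2n}\Big).
\]
This is at most $n^{-2}$ for $t\ge t_0=1+8n\log(1+\epsilon)+\sqrt{8n\log n}$, so $\E D\le t_0+1$.
\end{proof}

\section{Negative results via switching one cycle}\label{sec:neg}

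\subsection{A general lower bound}

Let $\cX_0=\{x\in\cX:f(x)g(x)>0\}$. For a centering parameter $\theta>0$ and a width $A\ge1$, define
\[
h=\frac12\log\frac{f}{\theta g}\ \text{ on }\cX_0,
\qquad
B_{\theta,A}=\int_{\cX_0}\sqrt{fg}\,\Big(1-\frac{\pi^2h^2}{2A^2}\Big)_+\dd\mu .
\]
All our lower bounds are instances of the next statement, in which $d,\cP,\cQ,\theta$ may depend on $n$.

\begin{proposition}\label{prop:main}
Let $A\ge1$, $a,\delta\in(0,1]$ and $n\ge n_0(A,a,\delta)$. Suppose that for some $\theta>0$,
\begin{equation}\label{eq:hyp}
dB_{\theta,A}^2\ge1+\delta
\qquad\text{and}\qquad
\sqrt\theta\,B_{\theta,A}\ge a .
\end{equation}
Then every estimator satisfies
\[
\E[\ell(M^*,\hM)]\ge\frac{a\delta^2}{1100\,A\,\ee^{A}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $\delta=\min\{\epsilon,1\}$. In the sparse model take $\theta=1$. By monotone convergence, $B_{1,A}^2\ge B^2/(1+\epsilon)$ for some $A=A(\epsilon,\cP,\cQ)$. Then \eqref{eq:hyp} holds with $a=B_{1,A}$.

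In the dense model take $\theta=d$. Since $\rho(x/d)\to\rho(0)$ for each $x$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\sqrt d\,B_{d,A}\ge\int_{\{p>0\}}\sqrt{\rho(0)p(x)}\,\Big(1-\frac{\pi^2}{8A^2}\log^2\frac{p(x)}{\rho(0)}\Big)_+\dd x .
\]
By monotone convergence, the right side exceeds $1+\epsilon/2$ for some $A=A(\epsilon,\cP,\rho)$. Then \eqref{eq:hyp} holds with $a=1$ for large $n$.
\end{proof}

The rest of this section proves Proposition \ref{prop:main}. Set
\[
m=\Big\lceil\frac{\log n}{\log(1+\delta)}\Big\rceil,
\qquad
\Lambda=\frac{4\ee^{A+1}}{a\delta^2},
\]
and choose $n_0$ so that $m\ge2$ and $2\Lambda m^2\le n$ for all $n\ge n_0$.

\subsection{Weights of alternating cycles}

View the real space $L^2[0,A]$ as the functions on $\R$ that vanish outside $[0,A]$. Define the truncated shifts and their average by
\[
(T_x\phi)(u)=\phi(u+x)\one_{[0,A]}(u),
\qquad
K=\int_{\cX_0}\sqrt{f(w)g(w)}\;T_{h(w)}\,\mu(\mathrm dw).
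\]
These operators preserve nonnegativity, $\|T_x\|\le1$, and $T_x^*=T_{-x}$.

\begin{lemma}\label{lem:K}
We have $\|K\|\ge B_{\theta,A}$. Moreover, there is a unit vector $\psi\ge0$ in $L^2[0,A]$, supported in an interval of length at most $1$, with $\langle\psi,(K^*K)^m\psi\rangle\ge\|K\|^{2m}/(4A)$.
\end{lemma}

\begin{proof}
For the unit vector $\phi(u)=\sqrt{2/A}\sin(\pi u/A)\one_{[0,A]}(u)$, we have $\langle\phi,T_x\phi\rangle\ge0$ and
\[
\langle\phi,T_x\phi\rangle=1-\tfrac12\|\phi(\cdot+x)-\phi\|_{L^2(\R)}^2\ge1-\frac{x^2}{2}\|\phi'\|^2=1-\frac{\pi^2x^2}{2A^2}.
\]
Thus $\|K\|\ge\langle\phi,K\phi\rangle\ge B_{\theta,A}$.

The seminorm $N(\xi)=\langle\xi,(K^*K)^m\xi\rangle^{1/2}$ has supremum $\|K\|^m$ on the unit sphere, and $N(|\xi|)\ge N(\xi)$. So some unit vector $\xi\ge0$ has $N(\xi)^2\ge\|K\|^{2m}/2$. Cut $[0,A]$ into at most $2A$ intervals of length at most $1$, and let $\xi_j$ be the nonzero restrictions of $\xi$ to them. Then $N(\xi)\le\sum_jN(\xi_j)$ and $\sum_j\|\xi_j\|\le\sqrt{2A}$. Hence some $\psi=\xi_j/\|\xi_j\|$ has $N(\psi)\ge N(\xi)/\sqrt{2A}$.
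\end{proof}

Fix this $\psi$ and put $\gamma=d\|K\|^2$. By \eqref{eq:hyp} and the choice of $m$,
\begin{equation}\label{eq:gamma}
\gamma\ge1+\delta,\qquad\gamma^m\ge n,\qquad\sqrt\theta\,\|K\|\ge a .
\end{equation}

Fix a left vertex $i$. Given $M\in\cM$, call its edges red and all other edges of $K_{n,n}$ blue. If $W_e\in\cX_0$, set
\[
x_e=\begin{cases}-h(W_e)&\text{if $e$ is red},\\ \phantom{-}h(W_e)&\text{if $e$ is blue},\end{cases}
\qquad U_e=\ee^{x_e}T_{x_e}.
\]
Otherwise set $U_e=0$. Let $\cC(M)$ be the set of alternating cycles of length $2m$ through $i$ in $K_{n,n}$. For $C\in\cC(M)$, list the edges as $e_1,\dots,e_{2m}$, leaving $i$ along its red edge, and define
\[
Z_{M,C}=\langle\psi,U_{e_1}\cdots U_{e_{2m}}\psi\rangle\ge0,
\qquad
Z=\sum_{C\in\cC(M^*)}Z_{M^*,C}.
\]
Explicitly, if all labels on $C$ lie in $\cX_0$ and $S_t=x_{e_1}+\dots+x_{e_t}$, then
\[
Z_{M,C}=\ee^{S_{2m}}\int\psi(u)\,\psi(u+S_{2m})\,\one\{u+S_t\in[0,A]\text{ for }0\le t\le2m\}\dd u .
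\]
So $Z_{M,C}>0$ forces $|S_t-S_s|\le A$ for all $s,t$, and $|S_{2m}|\le1$. The sum of $x_e$ along a path in $C$ has the form $S_t-S_s$ or $S_{2m}-S_t+S_s$. Therefore
\begin{equation}\label{eq:strip}
Z_{M,C}>0\quad\Longrightarrow\quad Z_{M,C}\le\ee\ \text{ and }\ \sum_{e\in P}x_e\le A+1\ \text{ for every path }P\subset C .
\end{equation}

\subsection{The switching inequality}

By conditioning on its randomness, we may assume that $\hM$ is deterministic. Let $I_M(w)=0$ if $\hM(w)$ and $M$ have the same set of edges at $i$, and $I_M(w)=1$ otherwise. Let $\cE_i=\{I_{M^*}(W)=1\}$ be the event of an error at $i$.

\begin{lemma}\label{lem:switch}
$\E[Z\one_{\cE_i}]\ge\frac12\E Z$. Consequently, $\PP(\cE_i)\ge(\E Z)^2/(4\E Z^2)$.
\end{lemma}

\begin{proof}
For $C\in\cC(M)$ let $M'=M\triangle C$. Then $M'\in\cM$, $C\in\cC(M')$, and $(M,C)\mapsto(M',C)$ is an involution. We claim that
\begin{equation}\label{eq:switch}
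\cL_M\,Z_{M,C}=\cL_{M'}\,Z_{M',C}.
\end{equation}
Both sides vanish unless all labels on $C$ lie in $\cX_0$. In that case $\cL_{M'}=\ee^{2S_{2m}}\cL_M$, because the factors $\theta$ and $d/n$ cancel between the $m$ red and the $m$ blue edges. Passing from $M$ to $M'$ reverses the order of the edges of $C$ and the signs of their $x_e$. This replaces $T_{x_{e_1}}\cdots T_{x_{e_{2m}}}$ by its adjoint and $S_{2m}$ by $-S_{2m}$. Hence $Z_{M',C}=\ee^{-2S_{2m}}Z_{M,C}$, which proves \eqref{eq:switch}.

The matchings $M$ and $M'$ differ at $i$, so $I_M+I_{M'}\ge1$. By \eqref{eq:switch},
\[
\E[Z\one_{\cE_i}]=\frac1{n!}\sum_{M,C}\int\cL_MZ_{M,C}\,I_M
=\frac1{n!}\sum_{M,C}\int\cL_MZ_{M,C}\,\frac{I_M+I_{M'}}2\ge\frac12\E Z .
\]
The second assertion follows by Cauchy--Schwarz.
\end{proof}

\subsection{First and second moment estimates}

\begin{lemma}\label{lem:moments}
$\displaystyle \E Z\ge\frac1{8A}\cdot\frac{\gamma^m}{n}$ \ and \ $\displaystyle \E Z^2\le3\Lambda\,\frac{\gamma^m}{n}\,\E Z$.
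\end{lemma}

\begin{proof}
Condition on $M^*=M$ and write $Z_C=Z_{M,C}$. The operators $U_e$ are independent. By the definition of $h$,
\begin{equation}\label{eq:means}
\E U_e=\sqrt\theta\,K^*\ \text{ for red }e,
\qquad
\E U_e=\frac{d}{n\sqrt\theta}\,K\ \text{ for blue }e .
\end{equation}
All integrands are nonnegative, so expectations can be taken factor by factor.

\emph{First moment.} A cycle in $\cC(M)$ corresponds to an ordered list of $m$ distinct red edges beginning with the one at $i$. There are $(n-1)\cdots(n-m+1)\ge n^{m-1}/2$ such lists, as $m^2\le n$. By \eqref{eq:means} and Lemma \ref{lem:K}, each cycle has
\[
\E Z_C=(d/n)^m\langle\psi,(K^*K)^m\psi\rangle\ge\frac{(\gamma/n)^m}{4A}.
\]

\emph{Second moment.} Fix $C$ and let $W_C=(W_e)_{e\in C}$. Since $\E Z^2=\sum_C\E\big[Z_C\,\E[Z\mid W_C]\big]$, it suffices to show that
\begin{equation}\label{eq:goal}
\E[Z\mid W_C]\le3\Lambda\gamma^m/n\qquad\text{on the event }\{Z_C>0\}.
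\end{equation}

Let $C'\in\cC(M)$ with $C'\ne C$. Then $C\cap C'$ is a union of $r\ge1$ vertex-disjoint paths, the first of which contains the red edge at $i$. Each path begins and ends with a red edge, because a shared blue edge forces both adjacent red edges to be shared. Suppose that the paths have $k_1,\dots,k_r\ge1$ red edges, and put $k=\sum_jk_j$. Then $C'\setminus C$ has $m-k$ red edges and $m-k+r$ blue edges.

To compute $\E[Z_{C'}\mid W_C]$, replace $U_e$ by its mean for each $e\in C'\setminus C$. By \eqref{eq:strip}, the scalars $\ee^{x_e}$ of the shared edges have product at most $\ee^{r(A+1)}$, and their shifts have norm at most $1$. So \eqref{eq:means} and \eqref{eq:gamma} give
\begin{equation}\label{eq:pair}
\E[Z_{C'}\mid W_C]\le\ee^{r(A+1)}\big(\sqrt\theta\,\|K\|\big)^{m-k}\Big(\frac{d\|K\|}{n\sqrt\theta}\Big)^{m-k+r}
\le\Big(\frac{\ee^{A+1}}a\Big)^r\Big(\frac\gamma n\Big)^{m-k+r}.
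\end{equation}

Given $k_1,\dots,k_r$, the number of such cycles $C'$ is at most
\begin{equation}\label{eq:count}
k_1\,m^{2(r-1)}\,n^{m-k}.
\end{equation}
Indeed, both cycles cross every red edge from left to right, so they traverse each shared path in the same direction. The first path is located in both cycles by the position within it of the red edge at $i$, for which there are $k_1$ choices. Every other path is located by its starting positions in $C$ and in $C'$, for which there are at most $m^2$ choices. Each of the remaining $m-k$ red edges of $C'$ can be chosen in at most $n$ ways.

Multiply \eqref{eq:pair} by \eqref{eq:count} and sum. Since $\sum_{j\ge1}j\gamma^{1-j}=(1-1/\gamma)^{-2}\le4/\delta^2$,
\begin{align*}
\sum_{C'\ne C}\E[Z_{C'}\mid W_C]
&\le\frac{\gamma^m}n\sum_{r\ge1}\Big(\frac{m^2}n\Big)^{r-1}\Big(\frac{\ee^{A+1}}a\sum_{j\ge1}j\gamma^{1-j}\Big)^r\\
&\le\frac{\gamma^m}n\,\Lambda\sum_{r\ge1}\Big(\frac{\Lambda m^2}n\Big)^{r-1}
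\le2\Lambda\frac{\gamma^m}n .
\end{align*}
The remaining term is $Z_C\le\ee\le\Lambda\gamma^m/n$, by \eqref{eq:strip} and \eqref{eq:gamma}. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemmas \ref{lem:switch} and \ref{lem:moments}, $\PP(\cE_i)\ge1/(96A\Lambda)$ for every left vertex $i$. Since $|M^*\triangle\hM|\ge\sum_i\one_{\cE_i}$, the expected error is at least $1/(96A\Lambda)$. Finally, $96\cdot4\ee<1100$.
\end{proof}

\section{Exponential model}\label{sec:exp}

Assume $n>1/\lambda$ and write
\begin{equation}\label{eq:nusigma}
\nu=\frac{\lambda+1/n}2,\qquad\sigma=\frac{\lambda-1/n}{\lambda+1/n}\in(0,1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exp}: lower bound]
For $x\ge0$ we have $\sqrt{f(x)g(x)}=B\nu\ee^{-\nu x}$, where $B=\sqrt{\lambda/n}/\nu$. Choose
\[
\theta=n\lambda/\ee^2,\qquad A=1+2\pi/\sqrt\epsilon .
\]
Then $h(x)=1-\sigma\nu x$. Its second moment under the density $\nu\ee^{-\nu x}$ is $1-2\sigma+2\sigma^2\le1$. As $A>\pi$, it follows that
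\[
B_{\theta,A}\ge B\Big(1-\frac{\pi^2}{2A^2}\Big)\ge\frac B2 .
\]
For $y=\sqrt\epsilon/(2\pi)\le1/2$ we have $(1+y)^{-2}\le1-y$, so
\[
\frac{B_{\theta,A}^2}{B^2}\ge1-\frac{\pi^2}{A^2}=1-\frac{\epsilon}{4(1+y)^2}\ge\frac\lambda4+\frac{\epsilon^{3/2}}{8\pi}.
\]
Now $nB^2\to4/\lambda>1$ and $\sqrt\theta\,B\to2/\ee$. Hence \eqref{eq:hyp} holds for large $n$ with $\delta=\epsilon^{3/2}/30$ and $a=1/3$. Since $A\le9/\sqrt\epsilon$, Proposition \ref{prop:main} gives \eqref{eq:exp-lb}.
\end{proof}

\appendix

\section{Error of the minimum-weight matching}\label{app:mle}

In \cite{DWXY}, the bound \eqref{eq:exp-ub} is derived from the differential equations that \cite{MMX} obtained by local weak convergence. Here we prove it directly, by cutting the cycles of $M^*\triangle\ML$ into short pieces and counting the pieces.

\begin{proof}[Proof of Theorem \ref{thm:exp}: upper bound]
The error is at most $2$, so we may assume that $\epsilon$ is smaller than an absolute constant. Constants in $O(\cdot)$ are absolute, and $n\ge n_0(\epsilon)$. We keep the notation \eqref{eq:nusigma}, set $\kappa=4/\lambda$, and condition on $M^*=\{(u,u'):u\le n\}$.

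\emph{A change of measure.} For $u\ne v$, give the arc $u\to v$ the gain $\nu(W_{u,u'}-W_{v,u'})$. The arcs with $(v,u')\in\ML$ form disjoint directed cycles of total length $D=|\ML\setminus M^*|$. Each of these cycles has nonnegative total gain, because $\ML$ is a matching of minimum weight.

A \emph{trail} of length $t$ is a sequence $(v_0,\dots,v_t)$ with $v_0,\dots,v_{t-1}$ distinct and $v_t\ne v_{t-1}$. Let $S_j$ be the gain of its first $j$ arcs. The $2t$ weights involved are independent, and the planted weight $x$ and unplanted weight $y$ of one arc have joint density
\[
\frac\lambda n\,\ee^{-\lambda x-y/n}\le\frac\kappa n\,\ee^{-\sigma\nu(x-y)}\cdot\nu^2\ee^{-\nu(x+y)} .
\]
Therefore, for every $F\ge0$,
\begin{equation}\label{eq:tilt}
\E F(S_1,\dots,S_t)\le(\kappa/n)^t\;\widetilde\E\big[\ee^{-\sigma S_t}F(S_1,\dots,S_t)\big],
\end{equation}
where under $\widetilde\E$ the process $S$ is a random walk from $0$ with step density $\frac12\ee^{-|s|}$.

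\emph{The walk in a strip.} Define
\[
\omega=\frac{\sqrt\epsilon}2+\epsilon,\qquad b=\frac{\arctan(1/\omega)}{\omega},\qquad J=[-1,2b-1],\qquad L=\Big\lceil\frac{4\pi}{\epsilon^2}\Big\rceil .
\]
Then $2b=2\pi/\sqrt\epsilon+O(1)$ and $1+\omega^2\ge\kappa(1+\epsilon^{3/2})$. The function $\phi(s)=\cos(\omega(s+1-b))$ is positive on $J$ and satisfies
\[
\int_J\tfrac12\ee^{-|u-s|}\phi(u)\dd u=\frac{\phi(s)}{1+\omega^2},\qquad s\in J .
\]
Indeed, this identity holds with $\R$ in place of $J$, and each omitted tail integral is a multiple of $\cos\omega b-\omega\sin\omega b=0$. Also $\phi(0)/\min_J\phi=\cos\omega+(\sin\omega)/\omega\le2$. By iteration, the probability $q_t$ that $S_1,\dots,S_t\in J$ is at most $2(1+\omega^2)^{-t}$, so $\kappa^tq_t\le2(1+\epsilon^{3/2})^{-t}$. Let $\tau$ be the minimum of $L$ and the exit time from $J$. Then
\begin{equation}\label{eq:exit}
\kappa^Lq_L\le2\ee^{-2\pi/\sqrt\epsilon},
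\qquad
\widetilde\E\kappa^\tau\le1+(\kappa-1)\sum_{t\ge0}\kappa^tq_t=O(\epsilon^{-1/2}).
\end{equation}

Call a trail \emph{stopped} if its length equals the time $\tau$ computed from its own gains. Let $Y$ be the sum of $(1+S_\tau)_+$ over all stopped trails. For $\sigma\ge1/2$, the function $(1+s)_+\ee^{-\sigma s}$ vanishes below $J$, is at most $2$ on $J$, and decreases above $J$. There are at most $n^{t+1}$ trails of length $t$, and $\sigma\to1$. So \eqref{eq:tilt} and \eqref{eq:exit} give
\[
\frac{\E Y}n\le\widetilde\E\big[\kappa^\tau(1+S_\tau)_+\ee^{-\sigma S_\tau}\big]
\le2b\,\ee^{-\sigma(2b-1)}\,\widetilde\E\kappa^\tau+2\kappa^Lq_L
=O\big(\epsilon^{-1}\ee^{-2\pi/\sqrt\epsilon}\big).
\]

\emph{Cutting the cycles.} Consider one of the cycles of $\ML$ with length at least $L$. Start it at a vertex where its partial gains attain their minimum. Since the total gain is nonnegative, all partial gains from this vertex are nonnegative. Cut the cycle successively into $N\ge1$ stopped trails and a remainder with fewer than $L$ arcs. Its length is then at most $2LN$. The gains of the $N$ trails have a nonnegative sum, so these trails contribute at least $N$ to $Y$. Hence the cycles of length at least $L$ have total length at most $2LY$.

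By \eqref{eq:tilt}, the expected number of closed trails of length $t$ with nonnegative gain is at most $\kappa^t$. So the shorter cycles have expected total length at most $L\kappa^L$, which does not depend on $n$. Altogether,
\[
\E[\ell(M^*,\ML)]=\frac{2\,\E D}n\le\frac{4L\,\E Y+2L\kappa^L}{n}=O\big(\epsilon^{-3}\ee^{-2\pi/\sqrt\epsilon}\big).\qedhere
\]
\end{proof}

\section{Sharpness of the condition in the dense model}\label{app:dense}

\begin{proposition}\label{prop:dense}
In the dense model, if $\int\sqrt{\rho(0)p}\le1$, then almost perfect recovery is possible.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1/4)$, let $k=\lceil(1-2\eta)n\rceil$, and choose $\Gamma$ with $\cP([-\Gamma,\Gamma])\ge1-\eta$. Retain only the edges with weight in $[-\Gamma,\Gamma]$. By continuity of $\rho$ at $0$, the density $q$ is positive on this interval for large $n$, and
\[
\beta_n:=\sqrt d\int_{-\Gamma}^\Gamma\sqrt{pq}\le1+o(1).
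\]
Let $\hM$ maximize $\prod_e(p/q)(W_e)$ over matchings of $k$ retained edges, with $\hM=\emptyset$ if there is none.

With probability $1-o(1)$, at least $k$ planted edges are retained. In that case, choose a set $M_0$ of $k$ of them containing $\hM\cap M^*$. Then $\hM\triangle M_0$ consists of $t=|\hM\setminus M^*|$ unplanted edges and $t$ planted edges. For given $t$, there are at most $\binom nk^3\binom nt t!$ candidates for $(M_0,\hM)$: choose $M_0$, the two vertex sets of $\hM$, the set $M_0\setminus\hM$, and a bijection between the remaining vertices of $\hM$.

Apply Markov's inequality to the square root of the likelihood ratio. A given candidate is retained, with $\hM$ scoring at least as much as $M_0$, with probability at most $(\beta_n^2/n)^t$. Writing $H$ for the binary entropy in nats, a union bound gives, for fixed $s>0$,
\[
\PP\{t\ge sn\}\le o(1)+n\exp\big(n[3H(2\eta)-s^2/2+o(1)]\big).
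\]
This tends to zero for $s=3\sqrt{H(2\eta)}$. The expected error is thus at most $2s+2\eta+o(1)$, and $\eta$ is arbitrary.
\end{proof}

Here is an example in which \eqref{eq:cond} and \eqref{eq:cond-dense} differ. Let $\rho(y)=1/4$ on $[-1,1]$ and $\rho(y)=(y-1)^{-1/2}/4$ on $(1,2]$. Let $p=3\cdot4^{-j}$ on $[2^{8j},2^{8j}+1]$ for $j\ge1$. Along the degrees $d=2^{8j}$ we have $\sqrt d\,B\ge\sqrt3\,2^{j-1}\to\infty$. Yet $\int\sqrt{\rho(0)p}=\sqrt3/2$, so almost perfect recovery is possible by Proposition \ref{prop:dense}. For unbounded $\rho$, the hypothesis of Theorem \ref{thm:neg} must therefore be taken in the form \eqref{eq:cond-dense}.

\end{document}
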